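\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Fol}{\textup{F\o l}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Ret}{Ret}

\begin{document}

\title[F\o lner functions of topological full groups]{F\o lner functions of topological full groups, Sturmian subshifts and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the F\o lner function of the simple amenable group attached to any Sturmian subshift, up to logarithmic factors in the exponent, in terms of the continued fraction of the slope. To this precision, this solves the Sturmian case of a problem of Cornulier. For almost every slope the function is $\exp(n^{2+o(1)})$, so that an upper bound of Matte Bon is sharp. For well approximable slopes it is much smaller at infinitely many scales, and we deduce that it determines the irrationality exponent of the slope. We then compute the return probabilities of random walks on these groups to the same precision. Finally, we give an upper bound for the F\o lner function which holds for all minimal subshifts.
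\end{abstract}

\maketitle

\section{Introduction}

F\o lner functions measure how amenable a finitely generated group is, and they tie its large-scale geometry to random walks and spectral theory. They were introduced by Vershik \cite{Vershik}; for general inequalities and for computations in various classes of groups, see Coulhon and Saloff-Coste \cite{CSC}, Erschler \cite{Erschler}, Gromov \cite{Gromov}, Erschler-Zheng \cite{EZ} and Brieussel-Zheng \cite{BZ}.

We recall that if $G$ is an amenable group with a finite symmetric generating set $S$, then its \emph{F\o lner function} is
\begin{equation}
\Fol_G(n)=\min\{|F| : F\subseteq G \text{ finite and non-empty},\ |SF\setminus F|\leq |F|/n\}.
\end{equation}

Let $X$ be an infinite minimal subshift and let $[[X]]$ be its topological full group. (The definitions are in \S\ref{sec:background}.) Matui \cite{Matui} proved that the commutator subgroup $[[X]]'$ is simple and finitely generated, and Juschenko and Monod \cite{JM} proved that it is amenable. These were the first infinite groups known to have all three properties. The first open problem in Cornulier's Bourbaki report on the subject \cite{Cornulier} is to estimate the F\o lner function of $[[X]]'$, possibly in a way that depends on $X$.

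The closest earlier work is due to Matte Bon \cite[Corollary~1.7]{MatteBon}, who obtained upper bounds for subshifts of slow word complexity by estimating the entropy of random walks. For linear complexity his bound is $\exp(n^{2+o(1)})$. In the other direction, $[[X]]'$ contains a lamplighter group \cite{Matui2}, so its F\o lner function is at least exponential. We know of no earlier result which decides, for a given $X$, where in this range the truth lies.

Our main objects are the groups $G_\alpha=[[X_\alpha]]'$, where $X_\alpha$ is the Sturmian subshift of irrational slope $\alpha\in(0,1)$. All these subshifts have the same word complexity, namely $n+1$. Nevertheless, the answer depends on $\alpha$. Let $1=q_0\leq q_1<q_2<\cdots$ be the denominators of the convergents of $\alpha$, and for real $n\geq 1$ put
\begin{equation}\label{eq:Phi}
\Phi_\alpha(n)=n\sqrt{q_{k(n)}},\qquad\text{where } k(n)=\min\{k\geq 0 : q_{k+1}\geq n\sqrt{q_k}\}.
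\end{equation}
This function is increasing and lies between $n$ and $n^2$.

\begin{thm}\label{thm:folner}
For every irrational $\alpha\in(0,1)$ there is a constant $C$ such that for all large $n$,
$$\Phi_\alpha\left(\frac{n}{(\log n)^C}\right)\leq \log\Fol_{G_\alpha}(n)\leq C\,\Phi_\alpha(Cn)\log n.$$
\end{thm}

In particular, a Diophantine invariant of the slope can be read off the Cayley graph. Let $\mu(\alpha)\in[2,\infty]$ denote the irrationality exponent of $\alpha$.

\begin{cor}\label{cor:exponent}
For every irrational $\alpha\in(0,1)$,
$$\liminf_{n\to\infty}\frac{\log\log\Fol_{G_\alpha}(n)}{\log n}=1+\frac{1}{2\mu(\alpha)-3}.$$
Moreover, $\Fol_{G_\alpha}(n)=\exp(n^{2+o(1)})$ if and only if $\mu(\alpha)=2$.
\end{cor}

The same function governs random walks. For $t\geq 1$ put $\rho_\alpha(t)=\sup\{n\geq 1: n^2\Phi_\alpha(n)\leq t\}$.

\begin{thm}\label{thm:return}
Let $\nu$ be a symmetric probability measure on $G_\alpha$ whose support is finite, generates $G_\alpha$ and contains $1$. There is a constant $C$ such that for all large integers $t$,
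$$\frac{1}{(\log t)^C}\cdot\frac{t}{\rho_\alpha(t)^2}\leq-\log\nu^{*2t}(1)\leq C\log t\cdot\frac{t}{\rho_\alpha(t)^2}.$$
\end{thm}

We do not know how to remove the logarithmic gaps in these two theorems. For other subshifts we prove only an upper bound, but it needs no assumption on complexity and so it applies in positive entropy. Let $\Ret_X(L)$ be the maximum, over the factors $w$ of $X$ of length at most $L$, of the sum of the lengths of the return words to $w$.

\begin{thm}\label{thm:general}
Let $X$ be an infinite minimal subshift. There is a constant $C$ such that for all $n\geq 1$,
$$\log\Fol_{[[X]]'}(n)\leq 2\Ret_X(Cn^2)\log\Ret_X(Cn^2).$$
In particular, if $X$ is linearly recurrent then $\log\Fol_{[[X]]'}(n)=O(n^2\log n)$.
\end{thm}

The upper bounds use the product measures of Juschenko and Monod \cite{JM}, in the form given in \cite{JNS}, and the idea of following the discontinuities of an interval exchange, from \cite{JMMS}. We add a different measure which is more efficient at the scales where $X_\alpha$ looks periodic. For the lower bounds we find $q_k$ commuting copies of a group of the same kind, such that a word of length $O(q_k)$ can apply a generator to any chosen set of copies, and we iterate. Commuting subgroups were used to bound F\o lner functions from below in \cite{EZ}. We carry out the iteration with spectral distributions, whose use for comparing random walks and isoperimetric profiles goes back to Pittet and Saloff-Coste \cite{PSC} and Bendikov-Pittet-Sauer \cite{BPS}.

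Some special cases of Theorems \ref{thm:folner} and \ref{thm:return} are collected in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Slope & $\log\Fol_{G_\alpha}(n)$ & $-\log\nu^{*2t}(1)$\\ \hline
Bounded partial quotients & $n^2(\log n)^{O(1)}$ & $t^{1/2}(\log t)^{O(1)}$\\
$\mu(\alpha)=2$ (almost every $\alpha$) & $n^{2+o(1)}$ & $t^{1/2+o(1)}$\\
Liouville, along subsequences & $n^{1+o(1)}$ & $t^{1/3+o(1)}$
\end{tabular}
\end{center}

The paper is organized as follows. In \S\ref{sec:background} we review full groups and continued fractions. In \S\ref{sec:upper} we construct F\o lner sets and prove Theorem \ref{thm:general}. In \S\ref{sec:renorm} we establish the spectral estimate behind the lower bounds. Theorems \ref{thm:folner} and \ref{thm:return} and Corollary \ref{cor:exponent} are proved in \S\ref{sec:proofs}.

\textit{Conventions and terminology}. Groups act on the left, and a group $H$ acts on $\ell^2(H)$ by $(gf)(x)=f(g^{-1}x)$. The letter $C$ denotes a constant whose value may change from line to line. It may depend on the subshift, the generating set and the measure $\nu$, except in \S\ref{sec:renorm}, where it is absolute.

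\section{Full groups and continued fractions}\label{sec:background}

A \emph{subshift} is a non-empty closed subset $X\subseteq\Sigma^{\Z}$, with $\Sigma$ finite, which is invariant under the shift $\sigma$. It is \emph{minimal} if every orbit is dense; equivalently, every factor (finite subword) of $X$ occurs with bounded gaps in every point of $X$. A \emph{return word} to a factor $w$ is a word which runs from the beginning of an occurrence of $w$ up to, and not including, the beginning of the next one. In a minimal subshift each $w$ has finitely many return words. If their lengths are $O(|w|)$, then $X$ is \emph{linearly recurrent}.

The \emph{topological full group} $[[X]]$ consists of the homeomorphisms of $X$ of the form $g(x)=\sigma^{c_g(x)}x$, with $c_g\colon X\to\Z$ continuous. If $X$ is infinite and minimal, each $x\in X$ gives an action $g\mapsto g_x$ of $[[X]]$ on $\Z$, defined by $g(\sigma^ix)=\sigma^{g_x(i)}x$.

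Let $\T=\mathbb{R}/\Z$. We write $\{x\}\in[0,1)$ for the fractional part of $x$ and $\|x\|$ for its distance to $\Z$. The \emph{Sturmian subshift} $X_\alpha$ is the closure of the set of itineraries of the rotation $x\mapsto x+\alpha$ with respect to the arcs $[0,1-\alpha)$ and $[1-\alpha,1)$. Its clopen subsets correspond to the finite unions of half-open arcs $[u,v)$ with $u,v\in\Z\alpha$. Accordingly, we identify $[[X_\alpha]]$ with the group of bijections of $\T$ which translate each of finitely many such arcs, forming a partition of $\T$, by an element of $\Z\alpha$ (see \cite{Cornulier,JMMS}).

Let $p_k/q_k$ be the convergents of $\alpha=[0;a_1,a_2,\dots]$, with $p_{-1}=1$ and $q_{-1}=0$. Put
$$\beta_k=(-1)^k(q_k\alpha-p_k)>0,\qquad \alpha_k=\beta_k/\beta_{k-1}=[0;a_{k+1},a_{k+2},\dots].$$
We need the following classical facts \cite{Khinchin}, valid for $k\geq 0$:
\begin{equation}\label{eq:cf}
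\frac{1}{2q_k}\leq\beta_{k-1}\leq\frac{1}{q_k},\qquad\qquad \|i\alpha\|\geq\beta_{k-1}\ \text{ for }\ 0<|i|<q_k.
\end{equation}
For $j\leq k$ we have $(\alpha_j)_{k-j}=\alpha_k$ and $\beta_{k-j-1}(\alpha_j)=\beta_{k-1}/\beta_{j-1}$. Applying (\ref{eq:cf}) to both $\alpha$ and $\alpha_j$ gives
\begin{equation}\label{eq:ratio}
\frac{q_k}{4q_j}\leq q_{k-j}(\alpha_j)\leq\frac{2q_k}{q_j}.
\end{equation}

Since $q_{k+1}/\sqrt{q_k}\to\infty$, the index $k(n)$ in (\ref{eq:Phi}) is well defined. It is non-decreasing in $n$ and tends to infinity. By its definition,
\begin{equation}\label{eq:below}
q_{i+1}<n\sqrt{q_i}\ \text{ for }\ 0\leq i<k(n),\qquad\text{and hence}\qquad q_{k(n)}\leq n^2.
\end{equation}
Thus $n\leq\Phi_\alpha(n)\leq n^2$, and $\Phi_\alpha(n)/n$ is non-decreasing. If the partial quotients are bounded, then $n\sqrt{q_{k(n)}}\leq q_{k(n)+1}\leq Cq_{k(n)}$, so $\Phi_\alpha(n)\geq n^2/C$.

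\section{F\o lner sets in full groups}\label{sec:upper}
In this section we construct almost invariant functions of small support, first for arbitrary minimal subshifts and then for Sturmian ones.

\subsection{Almost invariant functions}
Let $S$ be a finite symmetric subset of a group $H$, and let $G=\langle S\rangle$. The following lemma is standard.

\begin{lem}\label{lem:test}
Let $f\in\ell^2(H)$ be a non-negative, finitely supported unit vector such that $\|sf-f\|\leq\varepsilon\leq 1$ for all $s\in S$. Then:
\begin{enumerate}
\item $\Fol_G(1/(2|S|\varepsilon))\leq|\supp f|$;
\item $\nu^{*2t}(1)\geq(1-\varepsilon^2/2)^{2t}/|\supp f|$ for every symmetric probability measure $\nu$ on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Cauchy-Schwarz inequality, $\sum_{s\in S}\|sf^2-f^2\|_1\leq 2|S|\varepsilon$. Integrating over the level sets of $f^2$, we find a non-empty $F\subseteq\supp f$ with $\sum_s|sF\triangle F|\leq 2|S|\varepsilon|F|$. The same inequality holds for some non-empty intersection $F\cap Gx$, and we translate this set into $G$.

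(2) Let $P=\sum_s\nu(s)s$. Then $\langle Pf,f\rangle\geq 1-\varepsilon^2/2$, so $\langle P^{2t}f,f\rangle\geq(1-\varepsilon^2/2)^{2t}$ by Jensen's inequality. The matrix entries of the positive operator $P^{2t}$ are bounded by its diagonal entry $\nu^{*2t}(1)$, and $\|f\|_1^2\leq|\supp f|$.
\end{proof}

The \emph{affinity} of two probability measures on a finite set is $\aff(\pi,\pi')=\sum_\omega\sqrt{\pi(\omega)\pi'(\omega)}$. It is multiplicative on product measures.

\begin{lem}\label{lem:mix}
Let $\pi$ be a probability measure on a finite set $\Omega$, and let $(F_\omega)_{\omega\in\Omega}$ be non-empty finite subsets of $H$. Suppose that for each $s\in S$ there is a map $\omega\mapsto s\omega$ from $\supp\pi$ to $\Omega$ with $sF_\omega=F_{s\omega}$. Then there is a non-negative unit vector $f$, supported in $\bigcup_\omega F_\omega$, such that
$$\|sf-f\|^2\leq 2\bigl(1-\aff(\pi,s_*\pi)\bigr)\qquad\text{for all } s\in S.$$
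\end{lem}

\begin{proof}
Let $u_\omega$ be the uniform probability measure on $F_\omega$ and put $f=(\sum_\omega\pi(\omega)u_\omega)^{1/2}$. Then $sf=(\sum_\omega s_*\pi(\omega)u_\omega)^{1/2}$. The Cauchy-Schwarz inequality gives $f\cdot sf\geq\sum_\omega\sqrt{\pi(\omega)s_*\pi(\omega)}\,u_\omega$ pointwise. Summing over $H$, we get $\langle f,sf\rangle\geq\aff(\pi,s_*\pi)$.
\end{proof}

Let $\theta\colon\Z\to[0,\pi/2]$ be equal to $0$ or to $\pi/2$ near each end of $\Z$. As in \cite{JM,JNS}, let $\pi_\theta$ be the law of the random subset of $\Z$ which contains each $i$ independently with probability $\sin^2\theta(i)$. If $s$ is a permutation of $\Z$ of bounded displacement, then $s_*\pi_\theta=\pi_{\theta\circ s^{-1}}$, and
\begin{equation}\label{eq:bernoulli}
\aff(\pi_\theta,s_*\pi_\theta)=\prod_i\cos\bigl(\theta(si)-\theta(i)\bigr)\geq 1-\frac12\sum_i\bigl(\theta(si)-\theta(i)\bigr)^2.
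\end{equation}

\subsection{Minimal subshifts}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $S$ be a finite symmetric generating set of $[[X]]'$. Choose $R\geq 1$ such that for each $s\in S$ we have $|c_s|\leq R$ and $c_s(x)$ depends only on the letters of $x$ in $[-R,R]$. Let $L\geq 4R$ be an integer.

Some factor $w$ of length $4L+1$ has no period $\leq 2L$. Indeed, otherwise the Fine-Wilf theorem shows that consecutive windows of this length in a point of $X$ have the same least period, and the point is periodic. For $x\in X$, let $\cdots<y_j<y_{j+1}<\cdots$ be the centers of the occurrences of $w$ in $x$. Then $y_{j+1}-y_j>2L$. If $r$ is the return word between these two occurrences, then the letters of $x$ in $[y_j-2L,y_{j+1}+2L]$ spell $rw$.

Let $\Omega$ consist of the sets $A\subseteq\Z$ with $[L,\infty)\subseteq A\subseteq(-L,\infty)$. For $A\in\Omega$ the sets
$$D_j(A)=(y_j+A)\setminus(y_{j+1}+A)$$
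partition $\Z$, and $|D_j(A)|=y_{j+1}-y_j$. Let $F_A$ consist of those $g\in[[X]]$ such that, for all $x$ and $j$, the permutation $g_x$ maps $[y_j,y_{j+1})$ onto $D_j(A)$ by a bijection which, in coordinates centered at $y_j$, depends only on the return word. Every choice of one bijection for each return word defines an element of $[[X]]$. Hence $|F_A|=\prod_r|r|!$, where $r$ runs over the return words to $w$.

Fix a point $z\in X$ in which $w$ is centered at $0$, and put $sA=s_z(A)$. Suppose that $[L/2,\infty)\subseteq A\subseteq(-L/2,\infty)$ and $s\in S$. Then $sA\in\Omega$. Also $s_x(y_j+A)=y_j+sA$, since $s_x^{-1}(y_j+i)=y_j+s_z^{-1}(i)$ for $|i|\leq L$. Therefore $s_x$ maps $D_j(A)$ onto $D_j(sA)$, by a bijection which is determined by $rw$. It follows that $sF_A=F_{sA}$.

Let $\theta$ vanish on $(-\infty,-L/2]$, equal $\pi/2$ on $[L/2,\infty)$ and be affine in between. By (\ref{eq:bernoulli}) and Lemma \ref{lem:mix} we obtain a unit vector $f$ with $\|sf-f\|^2\leq C/L$ and $|\supp f|\leq 4^L\prod_r|r|!$. Since $\sum_r|r|>2L$, the first assertion follows from Lemma \ref{lem:test}, with $L$ a sufficiently large multiple of $\lceil n^2\rceil$.

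In an infinite linearly recurrent subshift the number of return words to a factor is uniformly bounded \cite{DHS}. Thus $\Ret_X(L)=O(L)$, which gives the second assertion.
\end{proof}

\subsection{Sturmian subshifts}

\begin{prop}\label{prop:upper}
Let $S\subseteq[[X_\alpha]]$ be finite and symmetric. For all large $n$ there is a non-negative unit vector $f\in\ell^2([[X_\alpha]])$ such that
$$\|sf-f\|\leq C/n\ \text{ for all } s\in S,\qquad \log|\supp f|\leq C\,\Phi_\alpha(n)\log n.$$
\end{prop}

\begin{proof}
We view the elements of $[[X_\alpha]]$ as interval exchanges of $[0,1)$, and let them act on $\Z$ by $g(\{i\alpha\})=\{g(i)\alpha\}$. If $A\subseteq\Z$ is finite and contains $0$, then the points $\{i\alpha\}$, $i\in A$, cut $[0,1)$ into $|A|$ half-open intervals, which we call the $A$-intervals. Let $F_A$ be the set of all $g$ such that $g^{-1}$ is a translation on each $A$-interval. Such a $g$ is determined by an ordering of these intervals, so $1\leq|F_A|\leq|A|!$. Also $F_A\subseteq F_{A'}$ when $A\subseteq A'$.

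Choose $R\geq 1$ such that each $s\in S$ is a translation on every $[-R,R]$-interval and satisfies $|s(i)-i|\leq R$ for all $i$. If $A\supseteq[-R,R]$, then $s$ translates the $A$-intervals onto the $s(A)$-intervals. Hence
\begin{equation}\label{eq:equiv}
sF_A=F_{s(A)}.
\end{equation}
Put $k=k(n)$, $q=q_k$ and $L=\lfloor n\sqrt q\rfloor$. Then $L\leq q_{k+1}$ and $L\leq\Phi_\alpha(n)\leq n^2$.

\textit{Case 1}: $L<100(q+R)$. Then $n\leq C\sqrt q$, so $M=\lceil n^2\rceil$ is at most $C\Phi_\alpha(n)$. Let $\theta$ equal $\pi/2$ on $[-R,R]$, vanish outside $(-M,M)$ and be affine on the two remaining intervals. By (\ref{eq:bernoulli}), (\ref{eq:equiv}) and Lemma \ref{lem:mix} we obtain $f$ with $\|sf-f\|^2\leq C/M$, supported in $F_{[-M-R,M+R]}$. This $f$ is as required.

\textit{Case 2}: $L\geq 100(q+R)$. Let $J=\{i\in\Z:R<i<q_{k+1}-R\}$ and $s\in S$. Suppose that $i$ and $i+q$ both lie in $J$, or both lie in $-J$. The closed arc of length $\beta_k$ joining $i\alpha$ to $(i+q)\alpha$ contains no point $j\alpha$ with $|j|\leq R$. Indeed, such a point is not an endpoint, and $\|(i-j)\alpha\|\geq\beta_k$ by (\ref{eq:cf}). So $s$ is a translation on this arc, and
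$$s(i+q)=s(i)+q.$$
Consequently $s$ agrees on $\pm J$ with a map $s_\pm\colon\Z\to\Z$ which commutes with translation by $q$ and has displacement at most $R$. The map $s_\pm$ is injective, because two points with the same image could be translated into $\pm J$ by a common multiple of $q$. Hence $s_\pm$ permutes the residue classes modulo $q$, and it is a translation on each of them.

Call a set of $q$ integers, one from each residue class, a \emph{front}. Let $\Omega$ be the set of pairs of fronts $\omega=(e^-,e^+)$ such that $e^+$ and $-e^-$ lie in $(L/4,3L/4)$. Let $A(\omega)$ consist of the integers $i$ which lie weakly between the element of $e^-$ and the element of $e^+$ that are congruent to $i$. Put $F_\omega=F_{A(\omega)}\subseteq F_{[-L,L]}$.

Let $\psi(i)=\max(0,L/8-|i-L/2|)$. We define $\pi$ by choosing the $2q$ elements of $e^+$ and $e^-$ independently, each within its residue class, with probabilities proportional to $\psi(i)^2$ and to $\psi(-i)^2$ respectively. For $\omega\in\supp\pi$ put $s\omega=(s_-(e^-),s_+(e^+))\in\Omega$. We claim that $s(A(\omega))=A(s\omega)$. Both sets contain $[-L/4,L/4]$ and lie in $(-3L/4,3L/4)$. On $\pm(L/4,3L/4)$ they agree, because there $s^{-1}=s_\pm^{-1}$, and $s_\pm$ preserves the order within each residue class. This proves the claim, and (\ref{eq:equiv}) gives $sF_\omega=F_{s\omega}$.

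The affinity of $\pi$ and $s_*\pi$ is a product of $2q$ factors. The factor which belongs to $e^+$ and to a residue class is the cosine of the angle between the restrictions $v,v'$ of $\psi$ and $\psi\circ s_+^{-1}$ to that class. These vectors differ at no more than $L/q$ points, and by at most $R$ at each of them. On the other hand, $v\geq L/16$ at no fewer than $L/(16q)$ points. So $\|v-v'\|^2\leq CL^{-2}\|v\|^2$, and the factor is at least $1-C/L^2$. The same holds for $e^-$. Therefore
$$1-\aff(\pi,s_*\pi)\leq Cq/L^2\leq C/n^2,$$
and Lemma \ref{lem:mix} provides the required $f$, with $|\supp f|\leq(2L+1)!$.
\end{proof}

\section{Renormalization}\label{sec:renorm}
In this section we introduce auxiliary groups $\Gamma(\alpha)$ and bound the spectral mass near zero of their Laplacians. The constants $C$, $C_0$ and $C_1$ do not depend on $\alpha$, which is what allows us to iterate.

\subsection{A group acting on three circles}
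For an integer $L\geq 1$, let $\B_L$ be the Boolean algebra of unions of the $2L+1$ half-open arcs into which the points $i\alpha$, $|i|\leq L$, cut $\T$. Let $Y=\T\times\{1,2,3\}$. Given distinct $a,b\in\{1,2,3\}$, $d\in\Z$ and $A\in\B_L$, let $s_{ab}(A,d)$ be the involution of $Y$ which exchanges
$$(x,a)\longleftrightarrow(x+d\alpha,b)\qquad\text{for } x\in A$$
and fixes all other points. The set
$$K_{ab}(L,d)=\{s_{ab}(A,d):A\in\B_L\}$$
is a group of order $2^{2L+1}$, in which multiplication corresponds to symmetric difference. Let $\Gamma(\alpha)$ be the group generated by all the $K_{ab}(L,d)$.

From now on $m$ and $m'$ denote powers of two, possibly $1$, and $\ell(m)=1+\log_2m$. Let $\K_m$ be the family of the groups $K_{ab}(m,d)$ for which $d$ is $0$ or a power of two not exceeding $m$. It has at most $12\ell(m)$ members. We write $|g|_m$ for the word length of $g$ with respect to their union.

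\begin{lem}\label{lem:length}
If $A\in\B_L$ and $|d|\leq L$, then $|s_{ab}(A,d)|_m\leq C(L/m+\ell(m))$.
\end{lem}

\begin{proof}
Let $t_{ab}$ rotate the circle $a$ by $\alpha$, rotate the circle $b$ by $-\alpha$, and fix the third circle $c$. Then $t_{ab}^d=s_{ab}(\T,0)s_{ab}(\T,d)$. Dividing $|d|$ by $m$ and expanding the remainder in base two, we get $|t_{ab}^d|_m\leq 2(|d|/m+\ell(m))$. Since
$$s_{ab}(A,d)=t_{bc}^{d}\,s_{ab}(A,0)\,t_{bc}^{-d},$$
it remains to treat $d=0$.

The boundary of $A$ is a subset of $\{j\alpha:|j|\leq L\}$ of even size, and it determines $A$ up to complement. The arc $[0,\alpha)+j\alpha$ has boundary $\{j\alpha,(j+1)\alpha\}$. So $A$ is a symmetric difference of some of these arcs, with $-L\leq j<L$, and possibly of $\T$. Put $h=\lceil L/m\rceil$. Grouping the arcs, we write $A$ as the symmetric difference of sets $A_i+im\alpha$, where $|i|\leq h$ and $A_i\in\B_m$. The element $u=t_{ac}^mt_{bc}^m$ rotates both of the circles $a,b$ by $m\alpha$, and $|u|_m\leq 4$. Hence
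$$s_{ab}(A,0)=\prod_{i=-h}^{h}u^is_{ab}(A_i,0)u^{-i}.$$
After cancellation, this product has length at most $18h+1$.
\end{proof}

The next lemma is the source of the lower bounds. The number of copies in it is $q$, while moving all of them independently costs only $O(q)$.

\begin{lem}\label{lem:copies}
Let $k\geq 0$ and $q=q_k$. There is an embedding $\Gamma(\alpha_k)^q\hookrightarrow\Gamma(\alpha)$ with the following property. If $K$ belongs to the family $\K_{m'}$ of $\Gamma(\alpha_k)$ and $m\leq 8qm'$, then
$$|g|_m\leq C\,\ell(m)\,qm'/m\qquad\text{for all } g\in K^q.$$
\end{lem}

\begin{proof}
By (\ref{eq:cf}), the arcs $[0,\beta_{k-1})+c\alpha$, $0\leq c<q$, are disjoint. So the maps
$$\iota_c\colon Y\to Y,\qquad\iota_c(x,a)=(\beta_{k-1}\{x\}+c\alpha,\ a)$$
are injective and have disjoint images. Let $(g_c)\in\Gamma(\alpha_k)^q$ act by $\iota_cg_c\iota_c^{-1}$ on the image of $\iota_c$, and trivially elsewhere. This is a faithful action on $Y$.

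For all integers $i,h$ we have
\begin{equation}\label{eq:rescale}
\beta_{k-1}(i\alpha_k-h)=i\beta_k-h\beta_{k-1}\equiv(-1)^k(iq_k+hq_{k-1})\alpha\pmod 1.
\end{equation}
Write $\B'_{m'}$ for the algebra attached to $\alpha_k$. A set $A\in\B'_{m'}$, viewed inside $[0,1)$, is a union of half-open intervals whose endpoints have the form $i\alpha_k-h$ with $|i|,|h|\leq m'$. By (\ref{eq:rescale}), the set $\beta_{k-1}A+c\alpha$ belongs to $\B_{3qm'}$.

Now let $g=(s_{ab}(A_c,d))_c\in K^q$, where $A_c\in\B'_{m'}$ and $0\leq d\leq m'$. The difference $\{x+d\alpha_k\}-\{x\}$ equals $d\alpha_k-h$, where $h$ takes at most two values, both in $[0,d]$. Each value $h$ is taken on a set $E_h\in\B'_{m'}$. For $x\in A_c\cap E_h$, Equation (\ref{eq:rescale}) shows that $g$ exchanges $\iota_c(x,a)=(y,a)$ with $(y+e_h\alpha,b)$, where $e_h=(-1)^k(dq_k+hq_{k-1})$ does not depend on $c$. Therefore
$$g=\prod_h s_{ab}\Bigl(\bigcup_c\bigl(\beta_{k-1}(A_c\cap E_h)+c\alpha\bigr),\ e_h\Bigr).$$
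The sets in this formula belong to $\B_{3qm'}$, and $|e_h|\leq 2qm'$. In particular $g\in\Gamma(\alpha)$. As such elements generate $\Gamma(\alpha_k)^q$, we have an embedding. Lemma \ref{lem:length} gives $|g|_m\leq C(qm'/m+\ell(m))$, and the claim follows because $qm'/m\geq 1/8$.
\end{proof}

\begin{lem}\label{lem:embed}
If $q_k\geq 6$, then $\Gamma(\alpha_k)$ embeds in $G_\alpha$.
\end{lem}

\begin{proof}
For $c=0,1$, map $Y$ into $\T$ by $(x,a)\mapsto\beta_{k-1}\{x\}+(3c+a-1)\alpha$. These two maps are injective and have disjoint images. They transport $g\in\Gamma(\alpha_k)$ to permutations $g^{(0)},g^{(1)}$ of $\T$ with disjoint supports, which lie in $[[X_\alpha]]$ by (\ref{eq:rescale}). Thus $g\mapsto g^{(0)}g^{(1)}$ is an embedding into $[[X_\alpha]]$. The rotation by $3\alpha$ conjugates $g^{(0)}$ to $g^{(1)}$, so the image of every involution is a commutator. Finally, $\Gamma(\alpha_k)$ is generated by involutions.
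\end{proof}

\subsection{Spectral distributions}
Let $H$ be a countable group and let $\tau(T)=\langle T\delta_1,\delta_1\rangle$ be the trace on its von Neumann algebra. For an element $\Delta\in\mathbb{R}[H]$ which is a positive operator on $\ell^2(H)$, put
$$\N_\Delta(\delta)=\tau\bigl(1_{[0,\delta]}(\Delta)\bigr).$$
This is the distribution function of the probability measure with moments $\tau(\Delta^j)$. In particular, it does not change if $H$ is replaced by a larger group. We include the proofs of two well-known facts (compare \cite{PSC,BPS}).

\begin{lem}\label{lem:spectral}
Let $\Delta,\Delta'\in\mathbb{R}[H]$ be positive and let $\delta,\kappa>0$.
\begin{enumerate}
\item If $\Delta'\leq\kappa\Delta$, then $\N_\Delta(\delta)\leq\N_{\Delta'}(\kappa\delta)$.
\item If $f$ is a finitely supported unit vector with $\langle\Delta f,f\rangle\leq\delta/2$, then $\N_\Delta(\delta)\geq 1/(2|\supp f|)$.
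\end{enumerate}
\end{lem}

\begin{proof}
Let $p=1_{[0,\delta]}(\Delta)$ and $p'=1_{[0,\kappa\delta]}(\Delta')$.

(1) A non-zero vector $v$ in the ranges of both $p$ and $1-p'$ would satisfy $\langle\Delta'v,v\rangle>\kappa\delta\|v\|^2\geq\kappa\langle\Delta v,v\rangle$. So $p\wedge(1-p')=0$, and $\tau(p)+\tau(1-p')=\tau(p\vee(1-p'))\leq 1$.

(2) The matrix entries of $p$ are bounded by $\tau(p)$, so $1/2\leq\langle pf,f\rangle\leq\tau(p)\|f\|_1^2\leq\tau(p)|\supp f|$.
\end{proof}

For a finite subgroup $K$, let $P_K=|K|^{-1}\sum_{g\in K}g$ be the orthogonal projection onto the $K$-invariant vectors. For real $N>0$ we define
$$\Delta_{\alpha,m}=\sum_{K\in\K_m}(1-P_K),\qquad W(\alpha,m,N)=-\log\N_{\Delta_{\alpha,m}}(m^2/N^2).$$
If $s\in K\in\K_m$, then $\|sv-v\|\leq 2\|v-P_Kv\|\leq 2\langle\Delta_{\alpha,m}v,v\rangle^{1/2}$. So if $K$ is any finite subgroup of $\Gamma(\alpha)$ with $|g|_m\leq D$ for all $g\in K$, the triangle inequality gives
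\begin{equation}\label{eq:poincare}
\langle(1-P_K)v,v\rangle=\|v-P_Kv\|^2\leq 4D^2\langle\Delta_{\alpha,m}v,v\rangle.
\end{equation}

\begin{lem}\label{lem:base}
There is an absolute constant $C_0$ such that $W(\alpha,m,N)\geq N/C_0$ whenever $N\geq C_0m\ell(m)$.
\end{lem}

\begin{proof}
Let $L=\lfloor N/C_0\rfloor\geq 1$ and $K=K_{12}(L,0)$. By Lemma \ref{lem:length}, Equation (\ref{eq:poincare}) holds with $D=2CN/(C_0m)$. If $C_0$ is large enough, then $4D^2m^2/N^2<1$. Lemma \ref{lem:spectral}(1) then gives $\N_{\Delta_{\alpha,m}}(m^2/N^2)\leq\tau(P_K)=2^{-2L-1}\leq e^{-L-1}$.
\end{proof}

\begin{lem}\label{lem:step}
There is an absolute constant $C_1\geq 1$ with the following property. Let $k\geq 0$, $q=q_k$, $m\leq 8qm'$ and $\lambda=C_1\ell(m)\ell(m')^3$. Suppose that $N\geq\lambda qm'$ and that
$$W'=W\bigl(\alpha_k,m',N/(\lambda\sqrt q)\bigr)$$
is at least $3$. Then $W(\alpha,m,N)\geq qW'/4$.
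\end{lem}

\begin{proof}
We start with two inequalities for arbitrary orthogonal projections $P_1,\dots,P_r$. Let $Z=(P_r\cdots P_1)^*(P_r\cdots P_1)$. Given a vector $v$, put $v_0=v$ and $v_i=P_iv_{i-1}$. By Pythagoras' theorem,
$$\langle(1-Z)v,v\rangle=\sum_{i=1}^r\|v_{i-1}-v_i\|^2.$$
Since $v_i$ is in the range of $P_i$, we have $\|v-P_iv\|\leq\|v-v_i\|\leq\sum_{j\leq i}\|v_{j-1}-v_j\|$. Hence
\begin{equation}\label{eq:first}
\sum_{i=1}^r(1-P_i)\leq r^2(1-Z).
\end{equation}
On the other hand, both $\|v-v_i\|$ and $\|v_{i-1}-v_i\|$ are at most $\|v-v_{i-1}\|+\|v-P_iv\|$. By induction they are at most $\sum_{j\leq i}\|v-P_jv\|$. Hence
\begin{equation}\label{eq:second}
\langle(1-Z)v,v\rangle\leq r^3\max_i\|v-P_iv\|^2.
\end{equation}

Now let $K_1,\dots,K_r$ be the family $\K_{m'}$ of $\Gamma(\alpha_k)$, so that $r\leq 12\ell(m')$, and take $P_i=P_{K_i}$. By Lemma \ref{lem:copies} we may regard $Z^{\otimes q}$ as an element of $\mathbb{R}[\Gamma(\alpha)]$. It is built from the projections $P_i^{\otimes q}=P_{K_i^q}$ in the same way as $Z$ is built from the $P_i$. Combining (\ref{eq:second}), (\ref{eq:poincare}) and Lemma \ref{lem:copies}, we get
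$$1-Z^{\otimes q}\leq Cr^3\ell(m)^2(qm'/m)^2\,\Delta_{\alpha,m}.$$
By Lemma \ref{lem:spectral}(1),
$$e^{-W(\alpha,m,N)}\leq\N_{1-Z^{\otimes q}}(\eta),\qquad\text{where }\ \eta=Cr^3\ell(m)^2(qm'/N)^2.$$
If $C_1$ is large enough, then
\begin{equation}\label{eq:eta}
\eta\leq 1/2\qquad\text{and}\qquad 4r^2\eta/q\leq\lambda^2q(m'/N)^2.
\end{equation}

We have $\tau((Z^{\otimes q})^j)=\tau(Z^j)^q$ for all $j$. So the spectral measure of $Z^{\otimes q}$ is the law of $z_1\cdots z_q$, where the $z_c\in[0,1]$ are independent and each is distributed according to the spectral measure of $Z$. If $z_1\cdots z_q\geq 1-\eta$, then
$$\sum_c(1-z_c)\leq-\log(1-\eta)\leq 2\eta,$$
and so $1-z_c\leq 4\eta/q$ for at least $q/2$ indices $c$. There are at most $2^q$ choices for the set of these indices. Therefore
$$\N_{1-Z^{\otimes q}}(\eta)\leq 2^q\,\N_{1-Z}(4\eta/q)^{q/2}\leq 2^q\,\N_{\Delta_{\alpha_k,m'}}(4r^2\eta/q)^{q/2}\leq 2^qe^{-qW'/2},$$
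where the last two inequalities use (\ref{eq:first}) and (\ref{eq:eta}). As $W'\geq 3>4\log 2$, the right-hand side is at most $e^{-qW'/4}$.
\end{proof}

\subsection{Iteration along the continued fraction}
Compared with Lemma \ref{lem:base}, one application of Lemma \ref{lem:step} gains a factor of about $\sqrt q$. We now apply it $O(\log\log N)$ times.

\begin{prop}\label{prop:lower}
There is an absolute constant $B$ with the following property. Fix $\alpha$ and $j_0\geq 0$. If $N$ is large enough, $n=N/(\log N)^B$ and $m\leq n$, then
$$W(\alpha_{j_0},m,N)\geq\Phi_\alpha(n).$$
\end{prop}

\begin{proof}
The value of $B>0$ will be chosen below. Let $k=k(n)$; we may assume that $k\geq j_0$. We define indices $j_0\leq j_1<\cdots<j_s=k$ and powers of two $m=m_0,m_1,\dots,m_s$ as follows.
\begin{itemize}
\item Let $j_1$ be the largest $j\leq k$ with $q_j\leq mq_{j_0}$. Let $m_1$ be the power of two with $mq_{j_0}/q_{j_1}\leq m_1<2mq_{j_0}/q_{j_1}$.
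\item If $i\geq 1$ and $j_i<k$, let $j_{i+1}$ be the largest $j\leq k$ with $q_j\leq 2n\sqrt{q_{j_i}}$, and let $m_{i+1}=1$. By (\ref{eq:below}) we have $j_{i+1}>j_i$.
\end{itemize}

We first bound $s$. By (\ref{eq:below}), the numbers $x_i=\log(4n^2/q_{j_i})$ lie between $\log 4$ and $\log(4N^2)$. If $1\leq i\leq s-2$, then $q_{j_{i+2}}>2n\sqrt{q_{j_i}}$ by the maximality of $j_{i+1}$; that is, $x_{i+2}<x_i/2$. Hence $s\leq C\log\log N$.

For $0\leq i<s$ put
$$Q_i=q_{j_{i+1}-j_i}(\alpha_{j_i}),\qquad\lambda_i=C_1\ell(m_i)\ell(m_{i+1})^3,\qquad N_{i+1}=\frac{N_i}{\lambda_i\sqrt{Q_i}},$$
starting from $N_0=N$. We have $\lambda_i\leq C(\log N)^4$ for $i\leq 1$, and $\lambda_i=C_1$ for $i\geq 2$. So $E=\prod_{i<s}16\lambda_i$ is at most $(\log N)^{B_0}$, for an absolute constant $B_0$ which does not depend on $B$. We take $B=2B_0+2$, so that
\begin{equation}\label{eq:room}
N\geq E^2(\log N)^2\,n.
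\end{equation}
By (\ref{eq:ratio}),
\begin{equation}\label{eq:Ni}
\frac{q_{j_{i+1}}}{4q_{j_i}}\leq Q_i\leq\frac{2q_{j_{i+1}}}{q_{j_i}},\qquad\text{and hence}\qquad N_i\geq\frac{N}{E\sqrt{q_{j_i}}}\quad(0\leq i\leq s).
\end{equation}

Write $W_i=W(\alpha_{j_i},m_i,N_i)$. For $1\leq i\leq s$ we have $m_i\leq 2q_{j_0}n/\sqrt{q_{j_i}}$. For $i=1$ this holds because $m\leq n$, and for $i\geq 2$ because $q_{j_i}\leq n^2$. By (\ref{eq:room}) and (\ref{eq:Ni}), it follows that $N_i\geq 3C_0m_i\ell(m_i)$ when $N$ is large. Lemma \ref{lem:base} gives
\begin{equation}\label{eq:Wi}
W_i\geq N_i/C_0\geq 3\qquad(1\leq i\leq s).
\end{equation}

Next, we check the other two hypotheses of Lemma \ref{lem:step}, namely $m_i\leq 8Q_im_{i+1}$ and $N_i\geq\lambda_iQ_im_{i+1}$, for $0\leq i<s$. For $i=0$ we have $m/4\leq Q_0m_1\leq 4m\leq 4n$, and both follow. For $i\geq 1$ we have $Q_im_{i+1}\leq 4n/\sqrt{q_{j_i}}$, so the second follows from (\ref{eq:room}) and (\ref{eq:Ni}). The first is trivial for $i\geq 2$. For $i=1$, the maximality of $j_1$ gives $q_{j_2}>mq_{j_0}$, so $Q_1>mq_{j_0}/(4q_{j_1})>m_1/8$.

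Thus $W_i\geq Q_iW_{i+1}/4$ for $0\leq i<s$. Multiplying these inequalities and using (\ref{eq:Wi}), (\ref{eq:Ni}) and (\ref{eq:room}), we conclude that for large $N$,
$$W_0\geq\frac{q_k}{16^sq_{j_0}}\cdot\frac{N}{C_0E\sqrt{q_k}}\geq\frac{N\sqrt{q_k}}{C_0q_{j_0}E^2}\geq n\sqrt{q_k}=\Phi_\alpha(n).\qedhere$$
\end{proof}

\section{F\o lner functions and random walks}\label{sec:proofs}

Throughout this section we fix $j_0$ with $q_{j_0}\geq 6$. Using Lemma \ref{lem:embed}, we regard $\Gamma(\alpha_{j_0})$ as a subgroup of $G_\alpha$, and we write $\Delta_m$ for $\Delta_{\alpha_{j_0},m}$.

\subsection{The two-sided estimates}

\begin{proof}[Proof of Theorem \ref{thm:folner}]
The upper bound follows from Proposition \ref{prop:upper} and Lemma \ref{lem:test}(1).

For the lower bound, let $F\subseteq G_\alpha$ be a non-empty finite set with $|SF\setminus F|\leq|F|/n$, and put $f=1_F/\sqrt{|F|}$. If $g$ has word length $|g|$ with respect to $S$, then
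$$\|gf-f\|^2=|gF\triangle F|/|F|\leq 2|g|/n.$$
By Lemma \ref{lem:length}, every element $g$ of a group in $\K_m$ has $|g|_1\leq Cm$, and hence $|g|\leq Cm$. Therefore
$$\langle\Delta_mf,f\rangle\leq C\,\ell(m)\,m/n.$$
Let $N=n/(\log n)^{B+2}$, and let $m$ be the largest power of two not exceeding $N/(\log N)^B$. For large $n$,
$$\frac{m^2}{2N^2}\geq\frac{m}{4N(\log n)^B}=\frac{m(\log n)^2}{4n}\geq\langle\Delta_mf,f\rangle.$$
Lemma \ref{lem:spectral}(2) and Proposition \ref{prop:lower} now give
$$\log(2|F|)\geq W(\alpha_{j_0},m,N)\geq\Phi_\alpha\bigl(N/(\log N)^B\bigr)\geq\Phi_\alpha\bigl(n/(\log n)^{2B+2}\bigr).$$
Since $\Phi_\alpha(x/2)\leq\Phi_\alpha(x)/2$, we obtain $\log|F|\geq\Phi_\alpha(n/(\log n)^{2B+3})$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}]
Let $\rho=\rho_\alpha(t)$. As $n\leq\Phi_\alpha(n)\leq n^2$, we have $t^{1/4}\leq\rho\leq t^{1/3}$. By the definition of $\rho$,
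$$\Phi_\alpha(\rho/2)\leq 4t/\rho^2\qquad\text{and}\qquad\Phi_\alpha(2\rho)>t/(4\rho^2).$$
Proposition \ref{prop:upper} with $n=\rho/2$, together with Lemma \ref{lem:test}(2), gives
$$-\log\nu^{*2t}(1)\leq Ct/\rho^2+C\Phi_\alpha(\rho/2)\log t\leq C(\log t)\,t/\rho^2.$$

Conversely, let $P=\sum_g\nu(g)g$. Since the support of $\nu$ generates $G_\alpha$, we have $\Delta_1\leq C(1-P)$. Let $N=2\rho(\log t)^B$. For large $t$ we have $N\leq t$, and so $N/(\log N)^B\geq 2\rho$. By Lemma \ref{lem:spectral}(1) and Proposition \ref{prop:lower} with $m=1$,
$$\N_{1-P}\bigl(1/(CN^2)\bigr)\leq e^{-\Phi_\alpha(2\rho)}\leq e^{-t/(4\rho^2)}.$$
The spectrum of $P$ lies in $[-1+2\nu(1),1]$. Hence, for large $t$,
$$\nu^{*2t}(1)=\tau(P^{2t})\leq e^{-t/(4\rho^2)}+e^{-2t/(CN^2)}.$$
Since $t/\rho^2\geq t^{1/3}$, this proves the remaining inequality.
\end{proof}

\subsection{Dependence on the slope}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
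By Theorem \ref{thm:folner}, the lower and upper limits of $\log\log\Fol_{G_\alpha}(n)/\log n$ are those of $\log\Phi_\alpha(n)/\log n$. Put $\omega=\limsup_k\log q_{k+1}/\log q_k$, and recall that $\mu(\alpha)=1+\omega$.

If $\omega<\infty$ and $k=k(n)$, then $n\leq q_{k+1}/\sqrt{q_k}\leq q_k^{\omega-1/2+o(1)}$. Hence
$$\Phi_\alpha(n)\geq n^{1+1/(2\omega-1)-o(1)},$$
and this also holds trivially when $\omega=\infty$. Conversely, for $n=q_{k+1}/\sqrt{q_k}$ we have $k(n)\leq k$, so $\Phi_\alpha(n)\leq n\sqrt{q_k}$. Along a subsequence on which $\log q_{k+1}/\log q_k\to\omega$, the right-hand side is $n^{1+1/(2\omega-1)+o(1)}$. This proves the formula. The lower limit equals $2$ exactly when $\mu(\alpha)=2$, and the upper limit is always at most $2$, which gives the last assertion.
\end{proof}

We end with an example in which the exponent stays away from both $1$ and $2$ at all large scales.

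\begin{exmpl}
Define $\alpha$ recursively by $a_{k+1}=q_k$. Then $\log\log\Fol_{G_\alpha}(n)/\log n$ has lower limit $4/3$ and upper limit $5/3$.
\end{exmpl}

Here $q_{k+1}=q_k^{2+o(1)}$, so $\mu(\alpha)=3$ and Corollary \ref{cor:exponent} gives the lower limit. The numbers $n_k=q_k/\sqrt{q_{k-1}}=q_k^{3/4+o(1)}$ are eventually increasing, and for large $k$ we have $\Phi_\alpha(n)=n\sqrt{q_k}$ on the interval $(n_k,n_{k+1}]$. The supremum of $\log\Phi_\alpha(n)/\log n$ on this interval is approached at its left end, and it tends to $1+\frac12\cdot\frac43=\frac53$.

\end{document}
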